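\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Aperiodic majority dynamics on bounded degree graphs with random initial opinions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study synchronous majority dynamics started from independent, uniformly random opinions. Benjamini, Chan, O'Donnell, Tamuz and Tan conjectured that on every bounded degree graph, each opinion almost surely ends up with period at most two. We disprove this conjecture. On a quasi-transitive graph with four vertex orbits, almost surely every vertex displays every finite sequence of opinions infinitely often, and its opinions at distinct late times are nearly uncorrelated. We also give counterexamples with maximum degree $\Delta$ and growth rate $1+O(1/\Delta)$, which is optimal up to the implied constant.
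\end{abstract}

\section{Introduction}

Majority dynamics is a basic model of opinion formation on a network. Each vertex holds one of two opinions, and in each round all vertices simultaneously adopt the opinion held by most of their neighbors. On a finite graph, every opinion eventually becomes constant or alternates with period two \cite{GO}. The reason is that influence along an edge is mutual, which gives the dynamics an energy function.

On an infinite graph the energy can be infinite, and a carefully prepared initial configuration can keep a vertex from ever settling. It is natural to ask whether such configurations are exceptional. Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} say that a graph has the \emph{almost sure period two property} if, starting from independent uniform opinions, every opinion almost surely ends up with period at most two. They proved this property for a large class of graphs, including all Cayley graphs. They also found a graph with unbounded degrees that does not have it, and conjectured that every bounded degree graph does \cite[Conjecture 1.3]{BCOTT}.

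Our main contribution is an explicit counterexample to this conjecture, in which periodicity fails in a strong sense. With probability one, the opinion sequence of every vertex contains every finite word. Moreover, the probability that a late opinion differs from the one held two rounds earlier can be made arbitrarily close to its largest possible value $1/2$. We also show that the known growth condition that forces period two for all initial configurations is of the right order even for random ones.

Section \ref{s:related} discusses earlier work, and Section \ref{s:background} collects notation and standard tools. Section \ref{s:setup} defines the graphs and states the results. The proofs take up Sections \ref{s:dynamics} and \ref{s:random}: the former reduces the dynamics to an exact recursion on a tree, and the latter analyzes this recursion for random initial opinions. Section \ref{s:concl} lists some remaining questions.

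\section{Related works}
\label{s:related}

The period two theorem for finite graphs is due to Goles and Olivos \cite{GO}. Moran \cite{Moran} and Ginosar and Holzman \cite{GH} extended it to infinite graphs of slow growth. In the formulation of \cite[Theorem 1.1]{TT}, suppose that all degrees are odd and at most $\Delta$, and that the number $n_r$ of vertices at distance $r$ from a fixed vertex satisfies
\begin{align}
\label{eq:GH}
\sum_{r=0}^\infty \left(\frac{\Delta-1}{\Delta+1}\right)^{r} n_r<\infty .
\end{align}
Then every opinion eventually has period at most two, for every initial configuration. Tamuz and Tessler \cite{TT} made this quantitative and extended it to asynchronous updates.

For random initial opinions, Kanoria and Montanari \cite{KM} proved convergence to consensus on regular trees under a sufficiently large bias. In \cite{BCOTT}, the energy argument is combined with the mass transport principle. On a unimodular transitive graph of degree $d$ with an invariant initial law, the expected number of times at which an opinion differs from its value two rounds earlier is shown to be at most $2d$, and the result extends to unimodular random networks. A separate conjecture of \cite{BCOTT}, about Erd\H os--R\'enyi graphs, is studied in \cite{FKM,GS}; we do not address it.

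The closest earlier construction is \cite[Example 1.2]{BCOTT}. It consists of levels of exponentially growing size, with consecutive levels completely joined. Each level is unanimous after one round, and from then on it copies the next larger level. We borrow this one-way copying mechanism. By itself it forces unbounded degrees, since the levels must keep growing. What we add is a bounded gadget that restores the size of a level without letting any information flow backwards.

The resulting dynamics is close to an iterated majority on a directed tree. The decorrelation of iterated majorities is well known from the theory of noise sensitivity \cite{BKS,OD}. Lammers and Toninelli \cite{LT} used trees with a preferred direction to obtain non-reversible stationary states for a majority voter model and for an Ising model with non-uniform couplings. There the direction is built into the update rule or the couplings, whereas here it has to come from an unweighted, undirected graph.

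\section{Graphs and Boolean functions}
\label{s:background}

All graphs are simple and undirected. Two disjoint vertex sets are \emph{completely joined} if every vertex of one is adjacent to every vertex of the other. A graph is \emph{quasi-transitive} if its automorphism group has finitely many vertex orbits. The \emph{growth rate} of a connected graph $G$ is
$$\gr(G)=\limsup_{r\to\infty}|B(v,r)|^{1/r},$$
where $B(v,r)$ is the ball of radius $r$ around a vertex $v$. It does not depend on $v$.

\subsubsection*{Random signs}

A \emph{uniform sign} is a uniformly distributed element of $\{-1,1\}$, and we set $\sgn 0=0$. If $m$ is even and $Z$ is a sum of $m$ independent uniform signs, then
\begin{align}
\label{eq:small}
\pr(|Z|<4)\leq 3\binom{m}{m/2}2^{-m}\leq \frac{3}{\sqrt m}.
\end{align}
We will use Harris' inequality \cite{Harris}: two increasing functions of finitely many independent signs have nonnegative covariance.

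\subsubsection*{Noise stability of majority}

For odd $n$, let $\Maj_n(x)=\sgn(x_1+\dots+x_n)$. The following estimate is standard, see \cite{OD}. We include the short proof.

\begin{lemma}
\label{l:stab}
Let $n\geq3$ be odd, and let $(x_i,y_i)$, $1\leq i\leq n$, be independent pairs of uniform signs with $\E(x_iy_i)=\rho\in[0,1]$. Then
$$\E\left(\Maj_n(x)\Maj_n(y)\right)\leq\frac{3\rho+\rho^3}{4}.$$
\end{lemma}

\begin{proof}(Lemma \ref{l:stab})
Write $\Maj_n(x)=\sum_A c_A\prod_{i\in A}x_i$. Then $\sum_Ac_A^2=1$, and the expectation equals $\sum_Ac_A^2\rho^{|A|}$. Since $\Maj_n$ is odd, $c_A=0$ when $|A|$ is even. Hence the expectation is at most $\alpha_n\rho+(1-\alpha_n)\rho^3$, where
$$\alpha_n=\sum_{|A|=1}c_A^2=n\left(\binom{n-1}{(n-1)/2}2^{-(n-1)}\right)^2.$$
We have $\alpha_3=3/4$ and $\alpha_{n+2}/\alpha_n=n(n+2)/(n+1)^2<1$. So $\alpha_n\leq3/4$, and the claim follows from $\rho\geq\rho^3$.
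\end{proof}

\section{Setup of the model}
\label{s:setup}

\subsection{Majority dynamics}

Let $G$ be a graph in which every degree is odd. Given initial opinions $X_v(0)\in\{-1,1\}$, \emph{majority dynamics} is defined by
\begin{align}
\label{eq:dyn}
X_v(t+1)=\sgn\sum_{v'\sim v}X_{v'}(t),\qquad t=0,1,2,\dots
\end{align}
The sum is never zero, so our results do not depend on any convention for breaking ties. In all probabilistic statements, the $X_v(0)$ are independent uniform signs.

By induction, $X_v(t)$ is an odd, increasing function of finitely many initial opinions. Thus $X_v(t)$ is a uniform sign, and $\E(X_v(s)X_v(t))\geq0$ by Harris' inequality.

A vertex $v$ is \emph{eventually periodic} if there is an $r\geq1$ such that $X_v(t+r)=X_v(t)$ for all large $t$. The conjecture of \cite{BCOTT} asserts that on a bounded degree graph, this almost surely holds at every vertex with $r=2$.

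\subsection{The graphs $G_{K,m}$ and the main results}

Throughout, $K\geq1$ is odd, $m\geq2^{14}$ is even, and $\ell=2K+2$. Take the $(m+1)$-regular tree and orient it towards a fixed end, so that each node has one parent and $m$ children. We reserve the word \emph{node} for this tree.

Replace each node $u$ by a \emph{gadget} consisting of $\ell$ disjoint vertex classes $V_0(u),\dots,V_{2K+1}(u)$, of sizes
$$|V_{2j}(u)|=2K+2-j,\qquad |V_{2j+1}(u)|=3K-j,\qquad 0\leq j\leq K.$$
Split the \emph{input class} $V_0(u)$ into a first and a second half, each of size $K+1$. Likewise split the \emph{output class} $V_{2K+1}(u)$ into two halves of size $K$. The graph $G_{K,m}$ has the following edges and no others.
\begin{itemize}
\item For $0\leq k\leq2K$, the classes $V_k(u)$ and $V_{k+1}(u)$ are completely joined.
\item For each child $c$ of $u$ and for $j=1,2$, half $j$ of the output class of $c$ is completely joined to half $j$ of the input class of $u$.
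\end{itemize}
For $K=1$, a gadget has twelve vertices, in classes of sizes $4,3,3,2$.

The sizes satisfy
\begin{align}
\label{eq:sizes}
|V_{k-1}(u)|=|V_{k+1}(u)|+1,\qquad 1\leq k\leq2K,
\end{align}
so the vertices of these $2K$ inner classes have odd degree. An output vertex has $K+2$ neighbors in its own gadget and $K+1$ in the gadget of the parent. An input vertex has $3K$ neighbors in its own gadget and $K$ in the gadget of each child. Hence all degrees are odd, and the maximum degree is $K(m+3)$.

The graph is connected. It is also quasi-transitive, with at most $\ell$ orbits. Indeed, the automorphisms of the oriented tree act transitively on the gadgets. Vertices in the same inner class, or in the same half, can be permuted freely. Finally, the two input halves of $u$ can be swapped together with the two output halves of each child of $u$.

\begin{theorem}
\label{t:main}
Let $\varepsilon>0$. For every sufficiently large even $m$, majority dynamics on $G_{1,m}$ has the following properties.
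\begin{enumerate}
\item[(i)] There is a $t_0$ such that for every vertex $v$ and all $t>s\geq t_0$,
$$0\leq\E\left(X_v(s)X_v(t)\right)\leq\varepsilon.$$
\item[(ii)] Almost surely, for every vertex $v$, every finite sequence of signs occurs infinitely often as a block of consecutive terms of $(X_v(t))_{t\geq0}$.
\end{enumerate}
In particular, $G_{1,m}$ is a bounded degree graph without the almost sure period two property.
\end{theorem}

By (i), $\pr(X_v(t+2)\neq X_v(t))\geq(1-\varepsilon)/2$ for $t\geq t_0$. So the expected number of such changes grows linearly in time, while on unimodular transitive graphs it stays bounded. Note also that $G_{1,m}$ is quasi-isometric to a regular tree, which has the almost sure period two property by \cite{BCOTT}.

The second result gives an explicit degree and controls the growth. Since $(\Delta+1)/(\Delta-1)>e^{2/\Delta}$, condition \eqref{eq:GH} holds whenever $\gr(G)\leq e^{2/\Delta}$. Passing to random initial opinions can therefore gain at most a constant factor in the exponent.

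\begin{theorem}
\label{t:growth}
Let $m=2^{14}$ and let $K\geq1$ be odd. Then $G_{K,m}$ has maximum degree $\Delta=16387K$ and satisfies
$$\gr(G_{K,m})\leq e^{80000/\Delta}.$$
Almost surely, none of its vertices is eventually periodic.
\end{theorem}

Both theorems are proved in Section \ref{s:random}. Informally, the argument runs as follows. Inside a gadget, each class after the input copies the previous one, and the output class is never swayed by the parent. The two halves of the output class therefore agree, although their neighborhoods differ. They pass the same signal to the two halves of the parent's input class, which then acts as a single class of twice the size. This doubling compensates for the shrinking in \eqref{eq:sizes}. The price is that the input class also listens to its own past, with the weight of three children. This is small compared to the fluctuations, of order $\sqrt m$, of $m$ independent children. So each gadget essentially outputs the majority of its children, and this operation contracts correlations between different times.

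\section{Properties of the dynamics}
\label{s:dynamics}

The two lemmas of this section hold for every initial configuration.

\subsection{Reduction to a recursion}

\begin{lemma}
\label{l:rec}
For every node $u$ and every $t\geq2$, all vertices in the output class of $u$ hold the same opinion at time $t$. Denote it by $W_u(t)$, and let
$$S_u(t)=\sum_{c\textrm{ child of }u}W_c(t).$$
Then
\begin{align}
\label{eq:rec}
W_u(t+\ell)=\sgn\big(S_u(t)+3W_u(t+\ell-2)\big),\qquad t\geq2.
\end{align}
Moreover, for $0\leq k\leq 2K+1$ and $v\in V_k(u)$,
\begin{align}
\label{eq:shift}
X_v(t)=W_u(t+\ell-1-k),\qquad t\geq3.
\end{align}
\end{lemma}

\begin{proof}(Lemma \ref{l:rec})
For $1\leq k\leq2K$, all vertices of $V_k(u)$ have the same neighborhood. So they share an opinion $x_k(t)$ at every time $t\geq1$.

Let $2\leq k\leq2K+1$. A vertex of $V_k(u)$ has more than half of its neighbors in $V_{k-1}(u)$. This follows from \eqref{eq:sizes} for $k\leq 2K$, and from $K+2>K+1$ for the output class. Since $V_{k-1}(u)$ is unanimous from time $1$ on, the output class has a common opinion $x_{2K+1}(t)=W_u(t)$ from time $2$ on, and
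\begin{align}
\label{eq:copy}
x_k(t+1)=x_{k-1}(t),\qquad 2\leq k\leq2K+1,\quad t\geq1.
\end{align}
Iterating gives
\begin{align}
\label{eq:inner}
x_k(t)=W_u(t+\ell-1-k),\qquad 1\leq k\leq 2K,\quad t\geq1.
\end{align}

Now let $t\geq2$. By the above, applied to the children of $u$, the opinions of the neighbors of any vertex of $V_0(u)$ add up to $KS_u(t)+3Kx_1(t)$. Thus $V_0(u)$ is unanimous at time $t+1$, with opinion
$$x_0(t+1)=\sgn\big(S_u(t)+3x_1(t)\big).$$
Since $|V_0(u)|>|V_2(u)|$, we get $x_1(t+2)=x_0(t+1)$. Together with \eqref{eq:inner} for $k=1$, this proves \eqref{eq:rec} and the remaining case $k=0$ of \eqref{eq:shift}.
\end{proof}

We will use \eqref{eq:rec} through the implication
\begin{align}
\label{eq:forced}
|S_u(t)|\geq4\quad\Longrightarrow\quad W_u(t+\ell)=\sgn S_u(t),\qquad t\geq2.
\end{align}

\subsection{Absence of feedback}

Let $D_u$ be the set of vertices in the gadgets of $u$ and of all its descendants.

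\begin{lemma}
\label{l:feedback}
The sequence $(W_u(t))_{t\geq2}$ is determined by the initial opinions in $D_u$.
\end{lemma}

\begin{proof}(Lemma \ref{l:feedback})
Consider two runs of the dynamics that agree on $D_u$ at time $0$. Only the output vertices of $u$ have neighbors outside $D_u$. So at time $1$ the runs agree on $D_u$, except possibly on the output class of $u$.

At time $2$, they can then differ within $D_u$ only on $V_{2K}(u)\cup V_{2K+1}(u)$. By \eqref{eq:copy}, these two classes hold the opinions $x_{2K-1}(1)$ and $x_{2K}(1)$, which are the same in both runs. Hence the runs agree on all of $D_u$ at time $2$.

Suppose that they agree on $D_u$ at some time $t\geq2$. At time $t+1$ they agree on the output class of $u$ by \eqref{eq:copy}, and on the rest of $D_u$ by \eqref{eq:dyn}. The lemma follows by induction.
\end{proof}

\section{Aperiodicity of the random process}
\label{s:random}

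From now on the initial opinions are random. Fix a node $u$, label its children $1,\dots,m$, and write $W=W_u$ and $S=S_u$. Let $\mathcal A$ be the $\sigma$-algebra generated by the initial opinions in the gadget of $u$. Let $\mathcal B$ be the one generated by the initial opinions in $D_1\cup\dots\cup D_m$. These two $\sigma$-algebras are independent.

The sets $D_1,\dots,D_m$ are disjoint, and the automorphisms act transitively on the gadgets. By Lemma \ref{l:feedback}, the sequences $W_1,\dots,W_m$ are therefore $\mathcal B$-measurable, independent copies of $W$. In particular, for each $t\geq2$, $S(t)$ is a sum of $m$ independent uniform signs. Put
$$M(t)=\Maj_{m-1}\big(W_1(t),\dots,W_{m-1}(t)\big).$$
This is a $\mathcal B$-measurable uniform sign. It equals $\sgn S(t)$ when $|S(t)|\geq4$, so \eqref{eq:small} and \eqref{eq:forced} give
\begin{align}
\label{eq:approx}
\pr\big(W(t+\ell)\neq M(t)\big)\leq\frac3{\sqrt m},\qquad t\geq2.
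\end{align}

We first control the correlations
$$\rho(s,t)=\E\big(W(s)W(t)\big)\in[0,1],\qquad s,t\geq2.$$

\begin{lemma}
\label{l:contract}
For all $s,t\geq2$,
$$\rho(s+\ell,t+\ell)\leq\frac{3\rho(s,t)+\rho(s,t)^3}{4}+\frac{12}{\sqrt m}.$$
\end{lemma}

\begin{proof}(Lemma \ref{l:contract})
By \eqref{eq:approx}, the products $W(s+\ell)W(t+\ell)$ and $M(s)M(t)$ differ with probability at most $6/\sqrt m$. So their expectations differ by at most $12/\sqrt m$. The pairs $(W_c(s),W_c(t))$ are independent pairs of uniform signs with correlation $\rho(s,t)$, and Lemma \ref{l:stab} applies.
\end{proof}

Correlation bounds only give statements with positive probability. The next lemma turns them into almost sure statements.

A \emph{word} is a map $w:J\to\{-1,1\}$, where $J$ is a finite nonempty set of nonnegative integers. A node $u'$ \emph{shows $w$ at time $t\geq 2$} if $W_{u'}(t+j)=w(j)$ for all $j\in J$. Let $\T$ be the intersection of $\{2,3,\dots\}$ with a nonempty union of residue classes modulo $\ell$, and define
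$$q(w,\T)=\sup_{T}\ \pr\big(u\textrm{ shows $w$ at only finitely many times in }T\big).$$
The supremum runs over all deterministic infinite sets $T\subseteq\T$. Its value does not depend on the node $u$.

\begin{lemma}
\label{l:zero}
If $q(w,\T)\leq3/8$, then $q(w,\T)=0$.
\end{lemma}

\begin{proof}(Lemma \ref{l:zero})
Write $q=q(w,\T)$, and let $T\subseteq\T$ be infinite. The set $T_0=\{t\in\T:t+\ell\in T\}$ is infinite as well. Examine the children $c=1,\dots,m$ in turn. If $c$ shows $w$ at infinitely many times in $T_{c-1}$, let $T_c$ be the set of these times. Otherwise say that $c$ \emph{fails}, and put $T_c=T_{c-1}$.

The set $T_{c-1}$ is an infinite subset of $\T$ determined by $W_1,\dots,W_{c-1}$, and $W_c$ is independent of these sequences. Conditionally on them, $c$ therefore fails with probability at most $q$. So the number of failures is stochastically dominated by a binomial variable with parameters $m$ and $q$.

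Suppose that at most $m/2-2$ children fail. At every time $t$ in the infinite set $T_m$, all the other children show $w$. Hence $w(j)S(t+j)\geq4$ for all $j\in J$. By \eqref{eq:forced}, $u$ shows $w$ at time $t+\ell\in T$. Taking the supremum over $T$, we obtain
$$q\leq\pr\big(\mathrm{Bin}(m,q)\geq m/2-1\big).$$

As $q\leq1/2$, each sequence of $m$ Bernoulli outcomes with at least $m/2-1$ ones has probability at most $(q(1-q))^{m/2-1}$. Also $4q(1-q)\leq15/16$. Thus
$$q\leq2^m\big(q(1-q)\big)^{m/2-1}=4\big(4q(1-q)\big)^{m/2-1}\leq16\left(\frac{15}{16}\right)^{m/2-2}q\leq\frac q2,$$
where the last step uses $m\geq2^{14}$. So $q=0$.
\end{proof}

These two lemmas already suffice for the explicit counterexample.

\begin{proof}(Theorem \ref{t:growth})
Let $\T=\{2+n\ell:n\geq0\}$. We claim that
\begin{align}
\label{eq:half}
\rho(s,t)\leq\frac12\qquad\textrm{for all }s<t\textrm{ in }\T.
\end{align}
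The opinion $W(2)=x_{2K}(1)$ is $\mathcal A$-measurable, so it is independent of $M(t-\ell)$ for $t\geq2+\ell$. By \eqref{eq:approx}, $\rho(2,t)\leq6/\sqrt m\leq1/2$. If $\rho(s,t)\leq1/2$, then Lemma \ref{l:contract} and $\sqrt m=128$ give
$$\rho(s+\ell,t+\ell)\leq\frac{13}{32}+\frac{12}{128}=\frac12.$$
This proves \eqref{eq:half} by induction on $s$.

Let $a\in\{-1,1\}$, regarded as a word with $J=\{0\}$, and let $T\subseteq\T$ be infinite. Given $N$, choose $s<t$ in $T$ with $s\geq N$. Then
$$\pr\big(W(t')\neq a\textrm{ for all }t'\in T,\ t'\geq N\big)\leq\pr\big(W(s)=W(t)=-a\big)=\frac{1+\rho(s,t)}4\leq\frac38.$$
The events on the left increase with $N$, so $q(a,\T)\leq3/8$. By Lemma \ref{l:zero}, $q(a,\T)=0$.

Apply this to both values of $a$ and to the sets $T=\{2+nr\ell:n\geq0\}$, $r\geq1$. Almost surely, $W$ takes both values infinitely often on each of these sets, so it is not eventually periodic. There are countably many nodes. By \eqref{eq:shift}, almost surely no vertex is eventually periodic.

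It remains to bound the growth. Consider two nodes at distance $d$ in the tree. At least $d-2$ nodes on the tree path between them have both their parent and one of their children on this path. Any path in $G_{K,m}$ between the two gadgets must visit all $\ell$ classes of each such node, so it has length at least $\ell(d-2)$. A ball of radius $r$ therefore meets only gadgets within tree distance $r/\ell+2$ of its center, and there are at most $3m^{r/\ell+2}$ of these. Hence
$$\log\gr(G_{K,m})\leq\frac{\log m}{2K+2}\leq\frac{(m+3)\log m}{2\Delta}\leq\frac{80000}{\Delta}.\qedhere$$
\end{proof}

For the rest of the section let $K=1$, so that $\ell=4$. To treat all pairs of times, we have to look at $W(2),\dots,W(5)$, which are produced before \eqref{eq:rec} takes over.

\begin{lemma}
\label{l:start}
For every sufficiently large even $m$, we have $\rho(s,t)\leq9/10$ whenever $2\leq s\leq5$ and $t>s$.
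\end{lemma}

\begin{proof}(Lemma \ref{l:start})
We have to show that $\pr(W(s)\neq W(t))\geq1/20$. Below, $o(1)$ refers to $m\to\infty$ and is uniform in $t$.

The graph is bipartite, with sides given by the parity of the class index. If $t-s$ is odd, then $W(s)$ and $W(t)$ depend on the initial opinions of opposite sides. They are then independent, and differ with probability $1/2$. So assume that $t-s$ is even. We record three facts.

\emph{(a)} The signs $W(2)=x_2(1)$ and $W(3)=x_1(1)$ are $\mathcal A$-measurable. For $t\geq6$, $W(t)$ equals the $\mathcal B$-measurable uniform sign $M(t-4)$ outside an event of probability $o(1)$, by \eqref{eq:approx}.

\emph{(b)} For $j=1,2$, let $Z_j$ be the sum, over the children of $u$, of the initial opinion of the output vertex forming half $j$. These are independent, $\mathcal B$-measurable sums of $m$ independent uniform signs. If $|Z_j|\geq4$, then both vertices in half $j$ of $V_0(u)$ hold the opinion $\sgn Z_j$ at time $1$. By \eqref{eq:small}, outside an event of probability $o(1)$,
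$$W(4)=x_1(2)=\sgn\big(2\sgn Z_1+2\sgn Z_2+3W(2)\big).$$

\emph{(c)} Let $B_j\in\{-2,0,2\}$ be the sum of the initial opinions in half $j$ of $V_0(u)$. For a child $c$, let $Y_c\in\{\pm1,\pm3\}$ be the sum of the initial opinions in $V_2(c)$. At time $2$, both vertices in half $j$ of $V_0(u)$ hold the opinion
$$b_j=\sgn\Big(\sum_{c=1}^m\sgn(Y_c+B_j)+3W(3)\Big).$$
Since $x_2(2)=x_1(1)=W(3)$, we have
$$W(5)=x_1(3)=\sgn\big(2b_1+2b_2+3W(3)\big).$$
The event $E_1=\{B_1=-B_2\neq0\}$ belongs to $\mathcal A$ and has probability $1/8$. On it, for each $j$, the terms $\sgn(Y_c+B_j)$ are conditionally independent given $\mathcal A$, with mean $\frac34\sgn B_j$. By the law of large numbers, $b_1=-b_2$ with conditional probability $1-o(1)$, and then $W(5)=W(3)$.

The event $E_0=\{B_1=B_2=0\}$ belongs to $\mathcal A$ and has probability $1/4$. Let $Z=\sum_c\sgn Y_c$, a $\mathcal B$-measurable sum of $m$ independent uniform signs. On $E_0\cap\{|Z|\geq4\}$ we have $W(5)=b_1=b_2=\sgn Z$.

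By (a)--(c), each event in the following table implies $W(s)\neq W(t)$, up to an event of probability $o(1)$. The probabilities follow from the independence of $\mathcal A$ and $\mathcal B$.
\begin{center}
\begin{tabular}{lll}
times & event & probability\\
\hline
$s\in\{2,3\}$, $t\geq6$ & $M(t-4)=-W(s)$ & $1/2$\\
$s=2$, $t=4$ & $\sgn Z_1=\sgn Z_2=-W(2)$ & $1/4-o(1)$\\
$s=4$, $t\geq6$ & $Z_1Z_2<0$ and $M(t-4)=-W(2)$ & $1/4-o(1)$\\
$s=3$, $t=5$ & $E_0$ and $\sgn Z=-W(3)$ & $1/8-o(1)$\\
$s=5$, $t\geq6$ & $E_1$ and $M(t-4)=-W(3)$ & $1/16$
\end{tabular}
\end{center}
These cases cover all the remaining pairs. So $\pr(W(s)\neq W(t))\geq1/16-o(1)$, which proves the lemma.
\end{proof}

\begin{proof}(Theorem \ref{t:main})
Let $\delta=\min(\varepsilon,1/50)$. Take $m$ so large that Lemma \ref{l:start} holds and $300/\sqrt m\leq\delta/2$.

If $\rho(s,t)\leq9/10$, then Lemma \ref{l:contract} gives
$$\rho(s+4,t+4)\leq\frac{24}{25}\rho(s,t)+\frac{12}{\sqrt m}\leq\frac9{10}.$$
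Starting from Lemma \ref{l:start} and iterating, we obtain
$$\rho(s,t)\leq\left(\frac{24}{25}\right)^{\lfloor(s-2)/4\rfloor}+\frac{300}{\sqrt m},\qquad 2\leq s<t.$$
So there is a $t_0\geq3$ with
\begin{align}
\label{eq:delta}
0\leq\rho(s,t)\leq\delta,\qquad t>s\geq t_0.
\end{align}
By \eqref{eq:shift}, this proves (i).

For (ii), let $\T=\{2,3,\dots\}$. We show by induction on $|J|\geq2$ that $q(w,\T)=0$ for every word $w:J\to\{-1,1\}$.

First let $|J|=2$, and fix an infinite set $T\subseteq\T$ and an integer $N\geq t_0$. Choose $t_1,t_2,\ldots\geq N$ in $T$ such that the sets $t_i+J$ are disjoint. Let $I_i$ be the indicator that $u$ shows $w$ at time $t_i$. By \eqref{eq:delta}, $\E I_i\geq(1-\delta)/4$.

We bound the covariances by an argument of Newman \cite{Newman}. Let $U_i$ be the number of $j\in J$ with $W(t_i+j)=1$. Both $U_i+I_i$ and $U_i-I_i$ are increasing functions of $(W(t_i+j))_{j\in J}$, and hence of the initial opinions. By Harris' inequality,
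$$\cov(U_i+I_i,U_k-I_k)\geq0,\qquad\cov(U_i-I_i,U_k+I_k)\geq0.$$
Adding these and using \eqref{eq:delta}, we get for $i\neq k$
$$\cov(I_i,I_k)\leq\cov(U_i,U_k)=\frac14\sum_{j,j'\in J}\rho(t_i+j,t_k+j')\leq\delta.$$
Chebyshev's inequality now yields
$$\pr(I_1=\dots=I_n=0)\leq\frac{n+n^2\delta}{n^2(1-\delta)^2/16}.$$
As $n\to\infty$, the right-hand side tends to $16\delta/(1-\delta)^2\leq3/8$. So the probability that $u$ never shows $w$ at a time $t\geq N$ in $T$ is at most $3/8$. Letting $N\to\infty$ gives $q(w,\T)\leq3/8$, and Lemma \ref{l:zero} gives $q(w,\T)=0$.

Now let $|J|\geq3$, and pick distinct $j_1,j_2,j_3\in J$. Divide the children of $u$ into three groups of size at most $m/3+1$. To each child in group $i$, assign the restriction of $w$ to $J\setminus\{j_i\}$.

Given an infinite $T\subseteq\T$, put $T_0=\{t\in\T:t+4\in T\}$. For $c=1,\dots,m$, let $T_c$ be the set of times in $T_{c-1}$ at which $c$ shows its assigned word. The sequence $W_c$ is independent of $T_{c-1}$. By the induction hypothesis, each $T_c$ is therefore almost surely infinite.

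For $t\in T_m$ and $j\in J$, the children with $W_c(t+j)\neq w(j)$ all lie in a single group. Hence
$$w(j)S(t+j)\geq m-2\left(\frac m3+1\right)\geq4.$$
By \eqref{eq:forced}, $u$ shows $w$ at time $t+4\in T$. So $q(w,\T)=0$, which completes the induction.

There are countably many nodes and words. Thus, almost surely, every node shows every word infinitely often, and (ii) follows from \eqref{eq:shift}.
\end{proof}

\section{Conclusion}
\label{s:concl}

Bounded degrees do not imply the almost sure period two property, even for quasi-transitive graphs. An undirected graph with only finitely many vertex types can transmit opinions in one direction without any feedback, and the randomness of ever more distant initial opinions then keeps every vertex from settling. This can happen at growth rate $1+O(1/\Delta)$, the same order at which the deterministic period two theorem stops applying.

We have not tried to optimize the constants. It would be interesting to find the smallest maximum degree of a counterexample, and the best constant in the exponent in Theorem \ref{t:growth}. Our construction relies on short cycles, on vertices with different roles, and on simultaneous updates. It therefore does not decide what happens, for independent uniform initial opinions, on bounded degree trees, on non-unimodular transitive graphs, or under asynchronous updates.

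\end{document}
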